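# A one-page proof of the weak Harnack inequality for nonlocal $W^{s,1}$-subminimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahti, Li and Nguyen proved a weak Harnack inequality for nonlocal $W^{s,1}$-subminimizers in complete, connected, doubling metric measure spaces. We derive it from one test function, one pointwise estimate and Lebesgue's density theorem. No Sobolev, Poincaré or isoperimetric inequality, coarea formula or De Giorgi iteration is used, and the space need not be complete or connected. The same argument gives their two Cartan theorems in a stronger form.

## 1. Introduction

### Setting

Let $0<s<1$. Let $(X,d)$ be a separable metric space with a Borel regular measure $\mu$. Put $V(x,r)=\mu(B(x,r))$, and assume that for some $D\ge2$,
$$0<V(x,2r)\le D\,V(x,r)<\infty\qquad(x\in X,\ r>0).$$
A number $Q>0$ is a *doubling dimension*, with constant $c\in(0,1]$, if
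$$V(x,r)\ge c\,(r/R)^Q\,V(x,R)\qquad(x\in X,\ 0<r<R).\tag{1}$$
The pair $(Q,c)=(\log_2D,1/D)$ always satisfies (1).

Put $K(y,y)=0$ and, for $y\ne z$,
$$K(y,z)=\frac1{\mu(B_{y,z})\,d(y,z)^s},\qquad B_{y,z}=B(y,d(y,z))\cup B(z,d(y,z)).$$
We write $dK=K(y,z)\,d\mu(y)\,d\mu(z)$ and
$$[f]_\Omega=\iint_{\Omega\times\Omega}|f(y)-f(z)|\,dK,\qquad [f]=[f]_X .$$
The space $W^{s,1}(X)$ consists of the $f\in L^1(X)$ with $[f]<\infty$. Those that vanish a.e. outside $\Omega$ form $W^{s,1}_0(\Omega)$.

A measurable function $u$ on $X$ is a *subminimizer* in an open set $\Omega$ if $[u]_\Omega<\infty$ and
$$\iint_{X\times X}\big(|u(y)-u(z)|-|v(y)-v(z)|\big)\,dK\le0\tag{2}$$
whenever $v=u-w$ with $0\le w\in W_0^{s,1}(\Omega)$. This is the definition in [LLN], because the integrand vanishes a.e. on $\Omega^c\times\Omega^c$. The integral converges absolutely since $[w]<\infty$. We call $u$ a *superminimizer* if $-u$ is a subminimizer.

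**Theorem 1 (weak Harnack inequality).** *Let $u$ be a subminimizer in $\Omega$, let $B(x_0,R)\subset\Omega$, $0<r<R$ and $k_0\in\mathbb R$. Then*
$$\operatorname*{ess\,sup}_{B(x_0,r)}\,(u-k_0)\le C\Big(\frac R{R-r}\Big)^Q\frac1{V(x_0,R)}\int_{B(x_0,R)}(u-k_0)_+\,d\mu ,\tag{3}$$
*where $C=D/(c\delta)$ and $\delta>0$ depends only on $s$ and $D$.*

This is [LLN, Theorem 1.1], without the hypotheses that $X$ is complete and connected and that $Q>s$. The dependence of $C$ on the constant $c$ in (1) is not displayed in [LLN]. The Appendix shows that it is unavoidable, so we count $c$ among the doubling constants.

### Previous proofs

The only earlier proof of Theorem 1 that I know is the one in [LLN], which follows the scheme used for $p>1$ in [DKP]. It derives an Euler–Lagrange inequality and then a Caccioppoli inequality for $(u-k)_+$. It combines the latter with the fractional Sobolev–Poincaré inequality of [DLV], and runs De Giorgi's iteration over levels and radii.

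For minimizers in $\mathbb R^n$, Bucur, Dipierro, Lombardini, Mazón and Valdinoci [BDLMV] obtained the corresponding bound by a different route. Level sets of minimizers are nonlocal minimal sets [BDLV]. These satisfy the density estimate of Caffarelli, Roquejoffre and Savin [CRS, Theorem 4.1], and Chebyshev's inequality finishes the proof. Kline [K] proved the density estimate for minimal sets in metric spaces. Both proofs of the density estimate again use a fractional Sobolev-type inequality and a De Giorgi iteration. Density estimates for viscosity subsolutions in $\mathbb R^n$ are proved in [KT].

### What is new

We keep the last step of [BDLMV] and replace what precedes it by two short lemmas.

- One test function gives an energy bound for a level set directly. We never need to show that level sets minimize anything.
- Where a set is sparse, its energy density is pointwise large. With the first bound, this shows that a small density halves when the radius halves. This linear estimate replaces both the Sobolev inequality and the nonlinear iteration.

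**Section 2 is the entire proof of Theorem 1.** The later sections recover the other main results of [LLN] from the same lemmas. Section 3 treats obstacle problems, semicontinuity and the behaviour of the constant as $s\to1$. Section 4 proves the Cartan properties, with one superminimizer instead of several and with no capacity assumption on the point. No result of [LLN] is used.

## 2. Proof of Theorem 1

For a measurable set $E$, put
$$\theta_E(x,\rho)=\frac{\mu(E\cap B(x,\rho))}{V(x,\rho)},\qquad g_E(y)=\mathbf 1_E(y)\int_{X\setminus E}K(y,z)\,d\mu(z).$$
Fix the constants
$$\Lambda=\frac{3D}{s(1-s)},\qquad \sigma=(4D^2\Lambda)^{-1/s},\qquad \delta=\frac1{2D}\Big(\frac\sigma3\Big)^{\log_2D}.$$
The only property of $\delta$ that we use is that $\delta V(y,3\rho)\le\frac12V(y,\sigma\rho)$ for all $y$ and $\rho$.

The cutoff $\phi=\phi_{x,\rho}=\min\{1,(2-d(x,\cdot)/\rho)_+\}$ equals $1$ on $B(x,\rho)$ and $0$ outside $B(x,2\rho)$. The annulus $2^j\rho\le d(y,z)<2^{j+1}\rho$ contributes at most $D(2^j\rho)^{-s}$ to $\int K(y,z)\,d\mu(z)$. Hence
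$$\int_X|\phi(y)-\phi(z)|K(y,z)\,d\mu(z)\le D\rho^{-s}\sum_{j\in\mathbb Z}\min\{1,2^{j+1}\}\,2^{-js}\le\Lambda\rho^{-s}.$$
Only pairs with a point in $B(x,2\rho)$ contribute, so for every measurable $E$,
$$\iint_{E\times E}|\phi(y)-\phi(z)|\,dK\le2\Lambda\rho^{-s}\mu(E\cap B(x,2\rho)).\tag{4}$$

**Lemma 1.** *Let $u$ be a subminimizer in $\Omega$, let $E=\{u>t\}$, and let $B(x,2\rho)\subset\Omega$. Then*
$$\int_{B(x,\rho)}g_E\,d\mu\le\Lambda\rho^{-s}\mu(E\cap B(x,2\rho)).$$

*Proof.* For $\varepsilon>0$ let $w=\min\{(u-t)_+,\varepsilon\phi\}$. Since $0\le w\le\varepsilon\phi$ and $\phi=0$ outside $\Omega$, we have $[w]\le[u]_\Omega+\varepsilon[\phi]<\infty$ and $w\in W^{s,1}_0(\Omega)$.

The function $v=u-w$ equals $\max\{t,u-\varepsilon\phi\}$ on $E$, and $v=u\le t$ outside $E$. So the integrand in (2) is

- equal to $0$ if $y,z\notin E$;
- equal to $w(y)$ if $y\in E$ and $z\notin E$, and symmetrically;
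- at least $-\varepsilon|\phi(y)-\phi(z)|$ if $y,z\in E$.

Thus (2) and (4) give $\int(w/\varepsilon)\,g_E\,d\mu\le\Lambda\rho^{-s}\mu(E\cap B(x,2\rho))$. As $\varepsilon\downarrow0$, the function $w/\varepsilon$ increases to $\phi$ on $E$. ∎

The next lemma is a local form of the elementary bound $\int_{\mathbb R^n\setminus E}|y-z|^{-n-s}dz\gtrsim|E|^{-s/n}$ used by Savin and Valdinoci [SV].

**Lemma 2.** *If $E$ is measurable and $\theta_E(x,2\rho)\le\delta$, then $g_E\ge2D\Lambda\rho^{-s}$ on $E\cap B(x,\rho)$.*

*Proof.* Let $y\in E\cap B(x,\rho)$ and $B'=B(y,\sigma\rho)$. Since $B'\subset B(x,2\rho)\subset B(y,3\rho)$,
$$\mu(E\cap B')\le\delta V(y,3\rho)\le\tfrac12\mu(B').$$
For $z\in B'\setminus E$ we have $B_{y,z}\subset B(y,2\sigma\rho)$, so $K(y,z)\ge1/(D\mu(B')(\sigma\rho)^s)$. Integrating over $B'\setminus E$ gives $g_E(y)\ge1/(2D(\sigma\rho)^s)=2D\Lambda\rho^{-s}$. ∎

*Proof of Theorem 1.* Let $E=\{u>t\}$. If $B(x,2\rho)\subset\Omega$ and $\theta_E(x,2\rho)\le\delta$, the two lemmas give
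$$2D\,\mu(E\cap B(x,\rho))\le\mu(E\cap B(x,2\rho)),\qquad\text{so}\qquad\theta_E(x,\rho)\le\tfrac12\theta_E(x,2\rho).$$
The hypothesis then holds again at half the radius. So the densities tend to zero along dyadic radii, and by doubling along all radii. That is,
$$B(x,\rho)\subset\Omega\ \text{ and }\ \theta_E(x,\rho)\le\delta\quad\Longrightarrow\quad E\text{ has density }0\text{ at }x.\tag{5}$$

Now let $k_0<t<\operatorname{ess\,sup}_{B(x_0,r)}u$. (If there is no such $t$, then (3) is trivial.) By Lebesgue's density theorem for doubling measures [HKST, §3.4], $E$ has density $1$ at some $x\in B(x_0,r)$. Since $B(x,R-r)\subset B(x_0,R)$, (5) forces $\theta_E(x,R-r)>\delta$. By (1) and the bound $V(x_0,R)\le DV(x,R)$,
$$\int_{B(x_0,R)}(u-k_0)_+\,d\mu\ge(t-k_0)\,\delta\,V(x,R-r)\ge(t-k_0)\,\frac{c\delta}D\Big(\frac{R-r}R\Big)^QV(x_0,R).$$
Let $t$ increase to the essential supremum. ∎

## 3. Complements

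### Obstacle problems

As in [LLN, Theorem 3.1(b)], suppose that $u$ has finite energy and minimizes $[\,\cdot\,]$ among functions that are $\ge\psi$ a.e. in $\Omega$ and vanish a.e. outside $\Omega$. Suppose also that $\psi\le k_0$ a.e. in $B(x_0,R)$.

The proof of (3) used only competitors $v$ that differ from $u$ at points of $B(x_0,R)$ where $v\ge t>k_0$. These respect the obstacle. So (3) holds for $u$, and so does Theorem 2 below.

### Semicontinuity

Put $u^\vee(x)=\inf\{t:\{u>t\}\text{ has density }0\text{ at }x\}$ and $u^\wedge=-(-u)^\vee$.

Let $u$ be a subminimizer in $\Omega$, let $x\in\Omega$ with $u^\vee(x)<t$, and put $E=\{u>t\}$. For small $\rho$, every $y\in B(x,\rho)$ satisfies $B(y,\rho)\subset\Omega$ and $\theta_E(y,\rho)\le D^2\theta_E(x,2\rho)\le\delta$. By (5), $u^\vee\le t$ on $B(x,\rho)$.

Thus $u^\vee$ is upper semicontinuous in $\Omega$, and $u^\wedge$ is lower semicontinuous for superminimizers. This is [LLN, Corollary 1.2].

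### The constant as $s\to1$

Write $f_B$ for the mean of $f$ over $B$. The *$1$-Poincaré inequality* says that
$$\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le \frac{C_P\,r}{\mu(\lambda B)}\int_{\lambda B}\gamma\,d\mu$$
for all balls $B$ of radius $r$, all $f$ integrable on balls, and all upper gradients $\gamma$ of $f$. We use it only for Lipschitz $f$, whose pointwise Lipschitz constant $\operatorname{Lip}f$ is an upper gradient [HKST, §6.2].

**Theorem 2** ([LLN, Theorem 3.1]). *If the $1$-Poincaré inequality holds and $Q>s$, then (3) holds with $C=(C'/s)^{Q/s}$, where $C'$ depends only on $D,c,C_P,\lambda$.*

In [LLN] this rests on the sharp fractional Sobolev–Poincaré inequality of [KLLZ]. We need only the following $L^1$ case of that result. We prove it directly, by the mollification that is standard in Bourgain–Brezis–Mironescu theory. In this subsection implicit constants depend only on $D,C_P,\lambda$, and $\tau=\lambda+2$.

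**Lemma 3.** *Assume the $1$-Poincaré inequality. If $B$ has radius $r$ and $\mu(E\cap B)\le\frac12\mu(B)$, then*
$$\mu(E\cap B)\lesssim\frac{1-s}s\,r^s\int_{\tau B}g_E\,d\mu .$$

*Proof.* Let $f=\mathbf 1_E$ and $0<h<r$. Put $k(p,q)=(h-d(p,q))_+/N(p)$, where $N(p)$ is chosen so that $\int k(p,q)\,d\mu(q)=1$. Define
$$f_h(p)=\int k(p,q)f(q)\,d\mu(q),\qquad m_h(p)=\frac1{V(p,2h)}\int_{B(p,2h)}|f-f(p)|\,d\mu .$$
If $d(p,p')<h$, then $N(p)\simeq N(p')\simeq hV(p,2h)$ and $|N(p)-N(p')|\le d(p,p')V(p,2h)$. Hence
$$k(p,\cdot)\lesssim\frac{\mathbf 1_{B(p,2h)}}{V(p,2h)},\qquad|k(p,\cdot)-k(p',\cdot)|\lesssim\frac{d(p,p')}h\,\frac{\mathbf 1_{B(p,2h)}}{V(p,2h)}.$$
Integrating against $f-f(p)$ shows that $|f_h-f|\lesssim m_h$, and that $f_h$ is Lipschitz with $\operatorname{Lip}f_h\lesssim m_h/h$.

Since $E$ fills at most half of $B$, we have $\mu(E\cap B)\le\int_B|f-a|\,d\mu$ for every real $a$. Taking $a=(f_h)_B$ and applying the Poincaré inequality to $f_h$ gives
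$$\mu(E\cap B)\lesssim\frac rh\int_{\lambda B}m_h\,d\mu .$$
Multiply by $h^{-s}$ and integrate over $0<h<r$. By Tonelli's theorem,
$$\frac{r^{1-s}}{1-s}\,\mu(E\cap B)\lesssim r\iint_{\tau B\times\tau B}\frac{|f(p)-f(q)|}{V(p,d(p,q))}\int_{d(p,q)/2}^\infty\frac{dh}{h^{1+s}}\,d\mu(p)\,d\mu(q)\lesssim\frac rs\int_{\tau B}g_E\,d\mu .\qquad∎$$

*Proof of Theorem 2.* Suppose first that $s\le\frac12$. By (1), Section 2 also works with $\delta=\frac c2(\sigma/3)^Q$. This gives
$$C\le 2Dc^{-2}3^Q(24D^3/s)^{Q/s}\le(144D^4c^{-2}/s)^{Q/s}.$$

Now let $s>\frac12$, let $0<\kappa\le1/\tau$, and put $\delta'=\frac c2(\kappa/5)^Q$. Suppose that $E=\{u>t\}$, $B(x,4\rho)\subset\Omega$ and $\theta_E(x,4\rho)\le\delta'$.

Cover $B(x,\rho)$ by the balls $B_i$ of radius $\kappa\rho$ centred at a maximal $\kappa\rho$-separated subset of $B(x,\rho)$. By (1), $E$ fills at most half of each $B_i$. The balls $\tau B_i$ lie in $B(x,2\rho)$, and their overlap is bounded in terms of $D$ and $\tau$. Lemmas 3 and 1 give
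$$\mu(E\cap B(x,\rho))\lesssim(1-s)(\kappa\rho)^s\int_{B(x,2\rho)}g_E\,d\mu\lesssim\kappa^{1/2}\mu(E\cap B(x,4\rho)).$$
For small $\kappa=\kappa(D,C_P,\lambda)$ this yields $\theta_E(x,\rho)\le\frac12\theta_E(x,4\rho)$. So (5) holds with $\delta'$, and (3) holds with
$$C=D/(c\delta')\le(10Dc^{-2}\kappa^{-1}/s)^{Q/s}.\qquad∎$$

## 4. The Cartan properties

In this section $X$ is complete and connected, as in [LLN], and implicit constants depend only on $s$ and $D$. Let $\operatorname{cap}(S,U)$ be the infimum of $[f]$ over functions $f$ that equal $1$ in a neighbourhood of $S$ and have support in $U$. Fix $x\in X$ and write $B_r=B(x,r)$. A set $A$ is *thin* at $x$ if
$$\operatorname{cap}(A\cap B_r,B_{2r})\big/\operatorname{cap}(B_r,B_{2r})\to0\qquad(r\to0).$$

**Theorem 3.** *Let $A$ be thin at $x\in\overline A\setminus A$.*

*(i) There are $R>0$ and a set $E$ such that $\mathbf 1_E\in W^{s,1}(X)$ is a superminimizer in $B_R$, $\mathbf 1_E^\wedge=1$ on $A\cap B_R$, $\mathbf 1_E^\vee(x)=0$, and $\{\mathbf 1_E^\vee>0\}$ is thin at $x$.*

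*(ii) For every $0<R_0<\frac14\operatorname{diam}X$ there is a superminimizer $u$ in $B_{R_0}$ with $u^\vee(x)=0$ and $\lim_{A\ni y\to x}u^\wedge(y)=\infty$.*

Part (i) is [LLN, Theorem 1.3] with one set in place of $k$ sets. Part (ii) is [LLN, Theorem 1.4] without the assumption that $\{x\}$ has positive capacity. In the local BV setting, a Cartan property with a single set was proved in [BLP, §8]. As in those papers, we solve an obstacle problem. Steps 1 and 4 below are standard constructions.

### Preliminaries

Put $P(E)=[\mathbf 1_E]=2\int g_E\,d\mu$ and $H(r)=r^{-s}\mu(B_r)$. Integrating the corresponding pointwise statements gives
$$[f]=\int_{\mathbb R}P(\{f>t\})\,dt,\qquad P(E\cap F)+P(E\cup F)\le P(E)+P(F).\tag{6}$$

If $r<\frac14\operatorname{diam}X$, connectedness gives a point $z$ with $d(x,z)=2r$. For $E\subset B_r$, integrating $K$ over $B(z,r)$ shows that $g_E\gtrsim r^{-s}$ on $E$. Thus
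$$\mu(E)\lesssim r^sP(E)\qquad(E\subset B_r).\tag{7}$$
Consequently $\operatorname{cap}(B_r,B_{2r})\simeq H(r)$ for small $r$. The lower bound follows from (6) and (7). The upper bound follows from (4), using the function $(2\phi_{x,r}-1)_+$.

For Borel sets $G\subset U$, call $f$ *admissible for $(G,U)$* if $f\ge1$ a.e. on $G$, $f\le0$ a.e. outside $U$, and $[f]<\infty$.

**Lemma 4.** *If an admissible function exists, there is a set $E$ with $G\subset E\subset U$ such that $P(E)\le[f]$ for all admissible $f$.* We say that $E$ *solves* $(G,U)$.

*Proof.* By (6), it suffices to attain $m=\inf\{P(F):G\subset F\subset U\}<\infty$. Choose such sets $F_i$ with $P(F_i)\le m+2^{-i}$. By (6) and induction, $P(F_n\cap\dots\cap F_N)\le m+\sum_{i=n}^N2^{-i}$. Applying Fatou's lemma twice shows that $E=\bigcup_n\bigcap_{i\ge n}F_i$ has $P(E)\le m$. ∎

### Proof of Theorem 3

**Step 1: an open obstacle.** By thinness, for each small dyadic $r$ there is a function $0\le f_r\le1$ that equals $1$ on an open set $U_r\supset A\cap B_{2r}$, vanishes outside $B_{4r}$, and satisfies
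$$\omega(r):=[f_r]/H(r)\to0\qquad(r\to0).$$
The set $\{x\}\cup\bigcup_r(\overline{B_r}\setminus U_r)$ is closed and misses $A$. Let $W$ be its complement. Then $W\supset A$ is open and $f_r=1$ on $W\cap B_r$.

**Step 2: halving with an error.** Let $a$ be dyadic and so small that $\omega\le\delta$ at all dyadic radii $\le a$. We claim the following.

*Suppose that $E$ solves $(W\cap B_r,U)$, where $r\le a$ and $U\supset B_{4a}$, and that $\theta_E(x,a)\le\delta$. Then*
$$\theta_E(x,\rho)\to0\quad\text{and}\quad\int_{B_\rho}g_E\,d\mu=o(H(\rho))\qquad(\rho\to0).\tag{8}$$

Let $\rho\le a/2$ be dyadic and $\phi=\phi_{x,\rho}$. The function $(1-\phi)\mathbf 1_E+f_{2\rho}$ is admissible, so
$$2\int g_E\,d\mu\le2\int(1-\phi)g_E\,d\mu+\iint_{E\times E}|\phi(y)-\phi(z)|\,dK+[f_{2\rho}].$$
Since $g_E\in L^1$, (4) gives
$$\int_{B_\rho}g_E\,d\mu\le D\Lambda H(\rho)\big(\theta_E(x,2\rho)+\omega(2\rho)\big).\tag{9}$$
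If $\theta_E(x,2\rho)\le\delta$, then Lemma 2 and (9) give
$$\theta_E(x,\rho)\le\tfrac12\big(\theta_E(x,2\rho)+\omega(2\rho)\big)\le\delta .$$
By induction this holds for all dyadic $\rho\le a/2$. As $\omega\to0$, the densities tend to $0$. With (9) and doubling, this proves (8).

**Step 3: the set $E$.** Let $E$ solve $(W\cap B_a,B_{4a})$. Since $f_a$ is admissible, (7) gives $\mu(E)\lesssim\omega(a)\mu(B_a)$. So for small $a$, Step 2 applies and $\mathbf 1_E^\vee(x)=0$.

Take $R=a$. Then $\mathbf 1_E\in W^{s,1}(X)$. It is a superminimizer in $B_R$, because $\mathbf 1_E+w$ is admissible for $0\le w\in W^{s,1}_0(B_R)$. Also $\mathbf 1_E^\wedge=1$ on the open set $W\cap B_R$, which contains $A\cap B_R$.

**Step 4: the set $E^*=\{\mathbf 1_E^\vee>0\}$ is thin.** Note that $E^*$ is the set of points where $E$ has positive upper density. Write $g=g_E$ and
$$M_hf(y)=\frac{h^s}{V(y,h)}\int_{B(y,h)}f\,d\mu .$$
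By Lebesgue's differentiation theorem, $Z=\{y:\limsup_{h\to0}M_hg(y)>0\}$ is a null set. Given $\varepsilon>0$, choose open sets $O_n\supset Z$ with $\int_{O_n}g\,d\mu<2^{-n}\varepsilon$.

By (8) and doubling, for all small $\rho$ we have $\theta_E(y,\rho/20)\le\delta$ for every $y\in B_\rho$. Fix such a $\rho$, and put
$$h_i=2^{-i}\rho/20,\qquad\tilde g=g\cdot\Big(\mathbf 1_{B_{2\rho}}+\sum_{n\ge1}\mathbf 1_{O_n}\Big).$$

We claim that each $y\in E^*\cap B_\rho$ has $M_{h_i}\tilde g(y)\ge\delta$ for some $i\ge1$. By Lemma 2, $\theta_E(y,h_{i-1})\le\delta$ implies $M_{h_i}g(y)\ge\theta_E(y,h_i)$. If some $\theta_E(y,h_i)$ exceeds $\delta$, the first such $i$ works. Otherwise
$$\limsup_iM_{h_i}g(y)\ge\limsup_i\theta_E(y,h_i)>0,$$
so $y\in Z$. Then for each $N$ we have $\tilde g\ge Ng$ near $y$, and the claim again follows.

By the $5r$-covering lemma there are countably many disjoint balls $B(y_k,r_k)$, with $y_k\in B_\rho$, $r_k\le\rho/20$ and $M_{r_k}\tilde g(y_k)\ge\delta$, whose fivefold dilates cover $E^*\cap B_\rho$. The function $\sup_k\phi_{y_k,5r_k}$ equals $1$ near $E^*\cap B_\rho$ and vanishes outside $B_{3\rho/2}$. By (4),
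$$\operatorname{cap}(E^*\cap B_\rho,B_{2\rho})\lesssim\sum_k\frac{V(y_k,r_k)}{r_k^s}\lesssim\int\tilde g\,d\mu\le\int_{B_{2\rho}}g\,d\mu+\varepsilon .$$
Letting $\varepsilon\to0$ and using (8) completes the proof of (i).

**Step 5: proof of (ii).** In Step 3, take $a\le R_0/4$. For small $\rho$, the function $\phi_{x,\rho}\mathbf 1_E$ is admissible for $(W\cap B_\rho,B_{R_0})$. By (4), (8) and Lemma 2,
$$[\phi_{x,\rho}\mathbf 1_E]\le2\int_{B_{2\rho}}g\,d\mu+2\Lambda\rho^{-s}\mu(E\cap B_{2\rho})\lesssim\int_{E\cap B_{2\rho}}g\,d\mu .$$
This tends to $0$ with $\rho$, because $g\in L^1$ and $\mu(E\cap B_{2\rho})\to0$.

So, given $\varepsilon>0$, there are radii $a\ge\rho_1>\rho_2>\cdots$ and solutions $E_j$ of $(W\cap B_{\rho_j},B_{R_0})$ with $P(E_j)\le2^{-j}\varepsilon$. Since $P(E_j\cup E_{j+1})\ge P(E_j)$, (6) lets us successively replace $E_{j+1}$ by $E_j\cap E_{j+1}$. Thus we may assume $E_1\supset E_2\supset\cdots$.

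By (7), $u=\sum_j\mathbf 1_{E_j}$ belongs to $W_0^{s,1}(B_{R_0})$, and $\theta_{E_1}(x,a)\le\delta$ if $\varepsilon$ is small. By Step 2, $E_1=\{u>0\}$ has density $0$ at $x$, so $u^\vee(x)=0$. On the other hand, $u^\wedge\ge j$ on $W\cap B_{\rho_j}\supset A\cap B_{\rho_j}$.

Finally, let $0\le w\in W_0^{s,1}(B_{R_0})$. For $j-1<t<j$, the set $\{u+w>t\}$ lies between $E_j$ and $B_{R_0}$ up to null sets. Hence (6) gives $[u+w]\ge\sum_jP(E_j)\ge[u]$, and $u$ is a superminimizer in $B_{R_0}$. ∎

## Appendix: the constant in (3) must depend on $c$

Let $\frac12\le s<1$, $0<a<\frac14$ and $\varepsilon=(1-s)a$. Take $X=[-1,1]$ with $d\mu=(|y|+\varepsilon)\,dy$. All implicit constants here are absolute. We have $V(y,h)\simeq h(|y|+h+\varepsilon)$ for $h\le2$, so $D$ can be taken to be an absolute constant. Also (1) holds with $Q=1$ and $c=\varepsilon/4$.

Let $E$ solve $([-1,-2a],[-1,0))$, as in Lemma 4. Then $\mathbf 1_E$ is a subminimizer in $(-2a,1]=B(1,1+2a)$. Put $S=[-1,0)\setminus E$. The inequality $P(E)\le P([-1,0))$ gives
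$$\iint_{E\times S}dK\le\iint_{S\times[0,1]}dK\lesssim\int_0^{2a}(y+\varepsilon)y^{-s}\,dy\lesssim a^{2-s}.$$

Suppose that $E\cap(-a,0)$ is null. Then for $0<h<a/2$,
$$\int_{-3a}^{-a}\big(\mathbf 1_E(y)-\mathbf 1_E(y+h)\big)\,dy=h.$$
Since $dK\simeq a|y-z|^{-1-s}\,dy\,dz$ on $(-3a,-a/2)^2$, it follows that
$$\iint_{E\times S}dK\gtrsim a\int_0^{a/2}h^{-s}\,dh\simeq\frac{a^{2-s}}{1-s}.$$
Fix $s$ so close to $1$, independently of $a$, that these two bounds are incompatible.

Then $\operatorname{ess\,sup}_{B(1,1+a)}\mathbf 1_E=1$, while the mean of $\mathbf 1_E$ over $B(1,1+2a)$ is $\lesssim a^2$. So (3) forces $C\gtrsim1/a\simeq(1-s)/c$. Letting $a\to0$ with $s$, $D$ and $Q$ fixed shows that the factor $1/c$ in Theorem 1 has the optimal order.

## References

- **[BDLMV]** C. Bucur, S. Dipierro, L. Lombardini, J. M. Mazón, E. Valdinoci, *$(s,p)$-harmonic approximation of functions of least $W^{s,1}$-seminorm*, arXiv:2009.14659.
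- **[BDLV]** C. Bucur, S. Dipierro, L. Lombardini, E. Valdinoci, *Minimisers of a fractional seminorm and nonlocal minimal surfaces*, arXiv:2002.06313.
- **[BLP]** P. Bonicatto, P. Lahti, E. Pasqualetto, *A topological characterization of indecomposable sets of finite perimeter*, arXiv:2512.18319.
- **[CRS]** L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010), 1111–1144.
- **[DKP]** A. Di Castro, T. Kuusi, G. Palatucci, *Local behavior of fractional $p$-minimizers*, Ann. Inst. H. Poincaré C 33 (2016), 1279–1299.
- **[DLV]** B. Dyda, J. Lehrbäck, A. Vähäkangas, *Fractional Poincaré and localized Hardy inequalities on metric spaces*, Adv. Calc. Var. 16 (2023), 867–884.
- **[HKST]** J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, *Sobolev Spaces on Metric Measure Spaces*, Cambridge University Press, 2015.
- **[K]** J. Kline, *Regularity of sets of finite fractional perimeter and nonlocal minimal surfaces in metric measure spaces*, J. Geom. Anal. 35 (2025), Paper No. 182.
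- **[KLLZ]** J. Kline, P. Lahti, J. Li, X. Zhou, *Geometric inequalities related to fractional perimeter: fractional Poincaré, isoperimetric, and boxing inequalities in metric measure spaces*, arXiv:2511.04187.
- **[KT]** M. Kwaśnicki, J. Thompson, *Volumetric density estimates for nonlocal minimal surfaces*, arXiv:2605.02176.
- **[LLN]** P. Lahti, Y. Li, K. Nguyen, *Weak Harnack inequality and Cartan property for nonlocal $W^{s,1}$-minimizers*, arXiv:2603.21121.
- **[SV]** O. Savin, E. Valdinoci, *Density estimates for a variational model driven by the Gagliardo norm*, arXiv:1007.2114.
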